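\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\git}{/\!\!/}
\newcommand{\hvol}{\widehat{\rm vol}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Nm}{Nm}

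\begin{document}

\title{Unavoidable singularities of reductive covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braun and Moraga proved that every klt singularity is a reductive quotient of a factorial canonical singularity. We show that arbitrary reductive groups, acting on varieties of arbitrary dimension, do no better in general. We give an explicit factorial canonical fourfold that is not a reductive quotient of a terminal variety. It is not the base of a Mori fiber space with terminal total space, and it compactifies to a klt Fano fourfold that is not the image of any terminal Fano variety. More generally, let $W$ be a factorial canonical cone with simply connected smooth locus. We construct a canonical singularity all of whose $\qq$-factorial klt reductive covers contain the singularity of $W$, up to a smooth factor. This determines which smooth-local properties can be achieved by such covers for all klt cones. The main tool is a gap theorem for reductive quotients, with a constant that depends only on the base.
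\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Several classes of singularities of the minimal model program are understood by writing them as quotients of simpler ones. Klt surface singularities and toric singularities come from smooth points. Terminal threefold singularities come from hypersurfaces~\cite{Rei87}. Klt singularities with a torus action of complexity one come from complete intersections~\cite{ABHW18}. Since reductive quotients preserve singularities of klt type~\cite{BGLM24,Zhu24}, one may hope for a small class of singularities whose reductive quotients give all klt singularities.

The best general result in this direction is due to Braun and Moraga. Every variety of klt type is a quotient of a factorial canonical variety~\cite[Theorem 9]{BM22}. Locally, the cover can also be given a simply connected smooth locus~\cite[Theorem 5]{BM21}. They call it the \emph{scfc cover}. Their groups are finite extensions of tori, and both papers propose the study of general reductive groups. These can achieve more in examples: the cone over ${\rm Gr}(2,5)$ is its own scfc cover, but it equals $\A^{10}\git{\rm SL}_2$.

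In this article, we show that they achieve nothing more in general. We work over $\cc$. A \emph{reductive cover} of an affine variety $X$ is a normal affine variety $Y$ with an action of a reductive group $G$ such that $Y\git G\simeq X$. The group may be disconnected, and we assume nothing about stabilizers, ramification, or the dimension of $Y$.

\subsection{Terminal covers}
After canonical singularities, the next class to try is that of terminal singularities. Our first theorem shows that this class is too small.

\begin{introthm}\label{thm:terminal}
Let $m\equiv 1 \pmod 6$ be sufficiently large. Then
\[
X_m=\{x_1^2+x_2^3+x_3^2x_4=0,\quad x_2^3+x_3^3+x_4^3+y^2+s^m=0\}\subset \A^6
\]
is a factorial canonical fourfold with no terminal reductive cover. More generally, no reductive quotient of a terminal affine variety admits a finite surjective morphism onto an \'etale neighborhood of $0\in X_m$.
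\end{introthm}

\subsection{Fano contractions}
The base of a Mori fiber space with terminal total space is $\qq$-factorial and klt~\cite{Fuj99}. More is known once the dimension of the total space is fixed. For threefolds, the base has Du Val singularities~\cite{MP08}. In general, Birkar~\cite{Bir23} bounds the log discrepancies of the base from below in terms of that dimension. Some singularities never occur, whatever the dimension.

\begin{introthm}\label{thm:fano}
Let $X_m$ be as in Theorem~\ref{thm:terminal}.
\begin{enumerate}
\item If $Z\to X'$ is a projective surjective morphism onto an \'etale neighborhood of $0\in X_m$ and $-K_Z$ is ample over $X'$, then $Z$ is not terminal.
\item There is a $\qq$-factorial klt Fano fourfold of Picard rank one that is not the image of a terminal Fano variety under any morphism.
\end{enumerate}
\end{introthm}

\subsection{Unavoidable singularities}
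These theorems are instances of a general phenomenon. By a \emph{cone}, we mean the spectrum of a finitely generated positively graded normal domain. An \emph{scfc cone} is a factorial canonical cone with simply connected smooth locus. Every scfc cone can be forced to appear in all covers of a single singularity.

\begin{introthm}\label{thm:main}
Let $W$ be an scfc cone. There is a factorial canonical cone $X$ with a morphism $X\to W$ satisfying the following. Let $Y$ be a reductive cover of an affine \'etale neighborhood of the vertex of $X$, and assume that $Y$ is of klt type.
\begin{enumerate}
\item There is a birational morphism $V\to Y$, not necessarily proper, that contracts no divisor, such that $V\to W$ is smooth and its image contains the vertex.
\item If $Y$ is $\qq$-factorial, or if $Y$ is klt and $W$ is terminal, then $V$ can be chosen to be an open subset of $Y$.
\end{enumerate}
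\end{introthm}

In case (2), some germ of $Y$ is analytically isomorphic to $(W\times\A^j;0)$. For instance, complete intersections do not suffice either.

\begin{introthm}\label{thm:lci}
There is a factorial canonical cone that is not a reductive quotient of a local complete intersection with rational singularities.
\end{introthm}

A property of points of varieties is \emph{smooth-local} if, for every smooth morphism $f$, it holds at $y$ exactly when it holds at $f(y)$. For cones, we obtain that the scfc covers are optimal among all reductive covers.

\begin{introthm}\label{thm:optimal}
Let $\mathcal P$ be a smooth-local property. The following are equivalent:
\begin{enumerate}
\item Every cone of klt type has a $\qq$-factorial klt reductive cover satisfying $\mathcal P$ at all points.
\item Every scfc cone satisfies $\mathcal P$ at all points.
\end{enumerate}
\end{introthm}

\subsection{Covers with small discriminant}
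We call a reductive cover \emph{Gorenstein} if $Y$ is canonical and $\omega_Y$ has a $G$-semi-invariant generator. A prime divisor on $Y$ is \emph{exceptional} if its image in $X$ has codimension at least two. We write $A$ for log discrepancies. Our main technical result is the following gap theorem.

\begin{introthm}\label{thm:gap}
Let $W$ be an scfc cone. There is a constant $\epsilon>0$, depending only on $W$, with the following property. Let $(X;x)$ be an affine \'etale neighborhood of the vertex and let $\pi\colon Y\to X$ be a Gorenstein cover without exceptional divisors. Assume that
\[
A_Y(w)\geq (1-\epsilon)A_X(w|_X)
\]
for every divisorial valuation $w$ with center in $\pi^{-1}(x)$. Then $\pi$ is smooth at some point of $\pi^{-1}(x)$.
\end{introthm}

The hypothesis says that the discriminant of $\pi$, in the sense of the canonical bundle formula~\cite{Amb04}, is small. In Theorem~\ref{thm:disc}, we approximate this discriminant by effective divisors. This is an algebraic counterpart of Berndtsson's form of Pr\'ekopa's theorem~\cite{Ber98}. Its proof uses Viehweg's fiber product trick~\cite{Vie83}; compare~\cite{DWZZ18} in the analytic setting.

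We then realize $W$ as a transversal singularity of a cone $X$ that is only barely klt, in the spirit of the Brieskorn examples of~\cite{BGK05}. The klt condition over the vertex of $X$ forces every cover to have small discriminant along the locus with singularity $W$. There, Theorem~\ref{thm:gap} applies. We remove exceptional divisors as Zhuang does in~\cite{Zhu24}.

\section{Preliminaries}

In this section, we collect facts about valuations, cones, and reductive covers. Varieties are irreducible, and we follow~\cite{Kol13} for singularities. An open set is \emph{big} if its complement has codimension at least two. A morphism, finite or not, is \emph{\'etale in codimension one} if it is \'etale on a big open subset of its source.

\subsection{Valuations and log discrepancies}
A \emph{valuation on} a variety $Y$ means $c\cdot\ord_E$, where $c\in\qq_{\geq0}$ and $E$ is a prime divisor over $Y$. For a nonzero rational top form $\sigma$, we set
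\[
A_\sigma(c\cdot \ord_E)=c(1+\ord_E\sigma).
\]
This is the log discrepancy $A_Y$ when $\sigma$ generates $\omega_Y$. A \emph{Gauss extension} of a valuation $u$ from a function field $K$ to $K(t)$ is given by $w(\sum f_jt^j)=\min_j(u(f_j)+jc)$, with $c\in \qq$. Restrictions, finite extensions, and Gauss extensions of divisorial or trivial valuations are divisorial or trivial. We use three standard facts:
\begin{itemize}
\item $A_\sigma$ does not change under finite field extensions;
\item $A_{\tau\wedge d\log t}(w)=A_\tau(u)$ for a Gauss extension $w$ of $u$;
\item $A_\sigma\geq0$ if $\sigma$ is a wedge product of forms $d\log f$.
\end{itemize}

Let $K\subset L$ be an extension of function fields of transcendence degree $d$, and let $0\neq\theta\in\Omega^d_{L/K}$. The number
\[
a_\theta(w)=A_{\tau\wedge\theta}(w)-A_\tau(w|_K)
\]
does not depend on the top form $\tau$ of $K$. For a transcendence basis $z=(z_1,\dots,z_d)$ of $L/K$, write $dz=\bigwedge dz_i$ and $d\log z=\bigwedge d\log z_i$. We say that $z$ is \emph{adapted} to $w$ if all $w(z_i)=0$ and the residues of the $z_i$ are algebraically independent over the residue field of $w|_K$. Adapted bases exist whenever $w|_K$ is nontrivial.

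\begin{lemma}\label{lem:adapted}
For every transcendence basis $z$, we have $a_\theta(w)\geq w(\theta/d\log z)$. Equality holds if $z$ is adapted to $w$.
\end{lemma}

\begin{proof}
We may assume that $\theta=d\log z$. Choose a wedge product $\tau$ of logarithmic forms with $A_\tau(w|_K)=0$. Then $a_\theta(w)=A_{\tau\wedge d\log z}(w)\geq0$. If $z$ is adapted, then $w|_{K(z)}$ is an iterated Gauss extension, so $a_\theta(w)=0$.
\end{proof}

\subsection{Cones}
Let $W=\Spec R$ be a cone, where $R=\bigoplus_{j\geq0}R_j$ and $R_0=\cc\neq R$. We assume that the degrees that occur generate $\zz$. We write $0$ for the vertex. The \emph{weight valuation} $v$ sends a function to the least degree of its nonzero homogeneous components. It also defines a valuation centered at the marked point of any \'etale neighborhood of $0$.

If $W$ is Gorenstein, then $\omega_W$ has a homogeneous generator $\tau$, and its degree is $\alpha=A_W(v)$. If moreover $W\setminus\{0\}$ is canonical and $\alpha>0$, then $W$ is canonical, by the Flenner--Watanabe criterion for rational singularities~\cite{Fle81}. Note that scfc cones are Gorenstein.

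\begin{lemma}\label{lem:cone}
Let $W$ be a Gorenstein canonical cone.
\begin{enumerate}
\item If the ideal $\mathfrak a=R_DR$ vanishes only at $0$, then $(W,\mathfrak a^{\alpha/D})$ is lc.
\item There is a constant $c_W$ such that $u(f)\leq c_W\,v(f)A_X(u)$ for every \'etale neighborhood $(X;x)$ of $0$, every $0\neq f\in\oo_{X,x}$, and every valuation $u$ whose center contains $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $u$ be a valuation on $W$ and write $u(\mathfrak a)=Dc$. As $R$ is integral over $\cc[R_D]$, we have $u\geq jc$ on $R_j$. Hence the Gauss extension of $u$ with $t\mapsto c$ is a valuation on
\[
\Spec\cc[t,\,t^{-j}R_j : j\geq 1]\simeq W\times\A^1.
\]
The pair $(W\times\A^1,\{t=0\})$ is lc, and its log canonical sheaf is generated by $t^{-\alpha}\tau\wedge d\log t$. Thus $A_W(u)\geq\alpha c$.

For valuations centered at $x$, statement (2) follows from Li's Izumi inequality~\cite[Theorem 3.1]{Li18}, because $\ord_x\leq v$. That inequality depends only on the completed local ring. The general case follows because ${\rm lct}_x(f)$ is the infimum of $A_X(u)/u(f)$ over the valuations centered at $x$.
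\end{proof}

\subsection{Gorenstein covers}
Reductive quotients commute with base change. When an \'etale base change or the passage to a geometric generic fiber disconnects a cover, we replace it by a component and the group by the stabilizer of that component.

\begin{definition}
Let $Y\to X$ be a Gorenstein cover and let $\sigma$ be a semi-invariant generator of $\omega_Y$. Let $\tau\neq0$ be a top form on $X$ that is regular on a resolution. The \emph{discriminant} of the cover is the function
\[
\Phi(u)=A_\tau(u)-\inf\{A_Y(w) : w \text{ is a valuation on $Y$ and } w|_X=u\}
\]
on valuations on $X$.
\end{definition}

The next lemma shows that the set on the right is nonempty and that $0\leq\Phi\leq A_\tau$.

\begin{lemma}\label{lem:extension}
Every nontrivial valuation $u$ on $X$ extends to a valuation $w$ on $Y$ that has an adapted basis $z_1,\dots,z_d\in\oo(Y)$. We have $\tau\wedge dz=J\sigma$ for some $J\in\oo(Y)$, and $A_Y(w)=A_\tau(u)-w(J)$.
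\end{lemma}

\begin{proof}
Let $S\subset\cc(Y)$ be the ring generated by $\oo(Y)$ and the valuation ring $\oo_u$. By reductivity, $S^G=\oo_u$. So a uniformizer of $\oo_u$ is not a unit in $S$. Let $\mathfrak q$ be a minimal prime over it. By the dimension formula, $S/\mathfrak q$ has transcendence degree $d=\dim Y-\dim X$ over the residue field of $u$. It is generated over that field by the image of $\oo(Y)$, from which we choose the $z_i$. We take for $w$ a valuation given by the normalization of $S_{\mathfrak q}$, scaled to extend $u$.

The rational map from $Y$ to a resolution of $X$ is defined on a big open set. Hence $J$ is regular. The last formula is Lemma~\ref{lem:adapted}.
\end{proof}

\begin{lemma}\label{lem:gor}
Let $Y\to X$ be a reductive cover of klt type, with group $G$. Then
\[
\hat Y=\Spec\bigoplus_{j\in\zz}H^0(Y,\omega_Y^{[j]})
\]
is a Gorenstein cover of $X$ with group $G\times\Gm$. It has no exceptional divisors if $Y$ has none.

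Suppose that $\hat Y\to X$ is smooth at some point over $\eta\in X$. Then there is a birational morphism $V\to Y$ contracting no divisor such that $V\to X$ is smooth and has $\eta$ in its image. If $K_Y$ is $\qq$-Cartier, then $V\to Y$ is an open immersion.
\end{lemma}

\begin{proof}
The algebra is finitely generated~\cite[Lemma 2.5]{Zhu24} and $\hat Y$ is of klt type~\cite[Theorem 4]{BM22}. The preimage of $Y^{\rm reg}$ is big~\cite[Proposition 1.3.2.8]{ADHL15}. It is the complement of the zero section in the canonical bundle of $Y^{\rm reg}$. Let $\theta$ be a local generator of this bundle and $t$ the dual fiber coordinate. The form $\theta\wedge dt$ does not depend on $\theta$, and it is a semi-invariant generator of $\omega_{\hat Y}$. This proves the first part.

The group $\Gm$ acts on the smooth locus of $\hat Y\to X$. The fixed locus of a nontrivial closed subgroup is nowhere dense and smooth over $X$, so it contains no component of a fiber. Only finitely many stabilizers occur. Hence some invariant affine open set $\hat V$ is smooth over $X$, meets the fiber over $\eta$, and carries a free action. We set $V=\hat V/\Gm$. If $K_Y$ is $\qq$-Cartier, the fibers of $\hat Y\to Y$ are orbits. Then $V\to Y$ is injective, hence an open immersion.
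\end{proof}

\section{The discriminant of a reductive cover}

In this section, we approximate the discriminant by divisors of regular functions. This allows us to compare its values at valuations with different centers.

\begin{theorem}\label{thm:disc}
Let $Y\to X$ be a Gorenstein cover with discriminant $\Phi$, and let $u_1,\dots,u_l$ be nontrivial valuations on $X$. There is a constant $C$ such that for every integer $r\geq1$ some $0\neq h\in\oo(X)$ satisfies:
\begin{enumerate}
\item $u(h)\geq r\Phi(u)-A_\tau(u)$ for every valuation $u$ on $X$, and
\item $u_i(h)\leq r\Phi(u_i)+C$ for every $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $K=\cc(X)$ and $n=\dim X$, and write $\sigma=\tau\wedge\theta$. Thus $\Phi(u)=-\inf a_\theta(w)$, where $w$ runs over the valuations on $Y$ extending $u$.

Let $Y_K$ be the generic fiber. Let $Y_r$ be the normalization of the closure of $Y_K^r$ in the $r$-fold fiber product of $Y$ over $X$. It is a finite disjoint union of normal affine varieties with an action of $G^r$. Let $\theta_r$ be the wedge product of the $r$ pull-backs of $\theta$, and put $\sigma_r=\tau\wedge\theta_r$. The scheme $Y_K^r$ is canonical, the semi-invariant form $\sigma_r$ generates its canonical sheaf, and $\oo(Y_K^r)^{G^r}=K$.

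\medskip
\noindent\textit{Step 1:} We show that $\inf a_{\theta_r}(w')=-r\Phi(u)$, where $w'$ runs over the valuations on $Y_r$ extending a nontrivial valuation $u$.
\medskip

Let $w_1,\dots,w_r$ be the restrictions of $w'$ to the factors, and choose a basis adapted to each $w_i$. Lemma~\ref{lem:adapted}, applied to the union of these bases, gives
\[
a_{\theta_r}(w')\geq\sum_i a_\theta(w_i)\geq-r\Phi(u).
\]

Conversely, let $w$ be a valuation on $Y$ extending $u$, with adapted basis $z$. Let $M$ be an algebraic closure of $K(z^{(1)},\dots,z^{(r)})$. Take the Gauss extension of $u$ in which all these variables have value zero, and extend it to $M$. The extensions of a valuation to an algebraic closure are conjugate. So for each $i$ there is a $K$-embedding $\cc(Y)\to M$ that sends $z$ to $z^{(i)}$ and induces $w$. Together these embeddings define a valuation $w'$ on a component of $Y_r$, and $(z^{(1)},\dots,z^{(r)})$ is adapted to it. Hence $a_{\theta_r}(w')=r\,a_\theta(w)$.

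\medskip
\noindent\textit{Step 2:} We construct a sheaf of rank one without higher cohomology.
\medskip

Fix a projective resolution $\tilde X\to X$ on which, after rescaling, $u_i=\ord_{P_i}$ for prime divisors $P_i$. Fix a very ample line bundle $H$ on $\tilde X$. Choose an equivariant projective resolution $\tilde Y_r\to Y_r$ that admits a morphism $q\colon\tilde Y_r\to\tilde X$.

The morphism $q$ is a projective birational morphism onto a closed subscheme of $Y_r\times\tilde X$, followed by an affine morphism. So $R^iq_*\omega_{\tilde Y_r}=0$ for $i>0$, by Grauert--Riemenschneider vanishing. Since $Y_r$ is affine, Kawamata--Viehweg vanishing for $\tilde Y_r\to Y_r$ gives
\begin{equation}\label{eq:van}
H^i(\tilde X,q_*\omega_{\tilde Y_r}\otimes H^j)=H^i(\tilde Y_r,\omega_{\tilde Y_r}\otimes q^*H^j)=0\qquad(i>0,\ j\geq0).
\end{equation}
The sections of $q_*\omega_{\tilde Y_r}$ that transform by the same character as $\sigma_r$ form a direct summand. It equals $\mathcal G\sigma_r$ for a quasi-coherent subsheaf $\mathcal G$ of the constant sheaf $K$.

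Let $f$ be a local section of $\mathcal G$ near the center of a nontrivial valuation $u$. Since $f\sigma_r$ is regular, we have
\[
u(f)+A_\tau(u)+a_{\theta_r}(w')>0
\]
for all $w'$ as in Step 1. Hence $u(f)\geq r\Phi(u)-A_\tau(u)$. By Lemma~\ref{lem:extension} and Step 1, some $w'$ has $a_{\theta_r}(w')\leq0$. Therefore $\mathcal G\tau\subset\omega_{\tilde X}$, and $\mathcal G$ is coherent.

Conversely, suppose that $f\in K$ satisfies $u_i(f)>r\Phi(u_i)-A_\tau(u_i)$. Then $f\sigma_r$ has no pole along a divisor that dominates $\tilde X$ or $P_i$. As $A_\tau(u_i)\geq1$, the stalk of $\mathcal G$ at the generic point of $P_i$ has a generator of value at most $r\Phi(u_i)$.

\medskip
\noindent\textit{Step 3:} We construct $h$.
\medskip

By~\eqref{eq:van} and Castelnuovo--Mumford regularity, $\mathcal G\otimes H^n$ is globally generated. Independently of $r$, fix a nonzero section of $H^{-n}$ and a function $0\neq h_0\in\oo(X)$ with $\ddiv h_0\geq\ddiv\tau$ on $X$. The section exists because $\tilde X\to X$ is birational and $X$ is affine. The product of these two with a general section of $\mathcal G\otimes H^n$ is regular on $X$ and satisfies (1) and (2).
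\end{proof}

\section{Covers with small discriminant}

In this section, we prove the gap theorem. The dimension of $Y$ is unbounded, so we will use boundedness results only at points of bounded codimension.

We use two such results. The first is the ACC for log canonical thresholds~\cite[Theorem 1.1]{HMX14}. After cutting by general hyperplanes and replacing an ideal by a general member, it gives the following. For every $n$ and $0<\lambda<1$ there is $\epsilon>0$ such that, at a point of codimension at most $n$ of a klt variety $Y$, the pair $(Y,\mathfrak a^\lambda)$ is lc whenever $(Y,\mathfrak a^{(1-\epsilon)\lambda})$ is.

The second concerns the normalized volume $\hvol$ of an $n$-dimensional klt singularity. This is the infimum of $A(u)^n{\rm vol}(u)$ over the divisorial valuations centered at the point; see~\cite{LLX20}. It lies in $(0,n^n]$ by~\cite{Li18,LX19}. It is multiplied by the degree under finite Galois quasi-\'etale covers of germs~\cite[Theorem 1.3]{XZ21}.

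\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Write $W=\Spec R$, $K=\Frac R$, and $n=\dim W$. Let $v,\tau,\alpha$ be as in Section 2.2, and let $\xi$ be the Euler derivation of $R$. Shrinking $X$, we may assume that $x$ is the only point over the vertex. Write $\sigma=\tau\wedge\theta$.

Let $w$, $z=(z_1,\dots,z_d)$, and $J$ be given by Lemma~\ref{lem:extension} for the valuation $v$. Let $C$ be the center of $w$, and let $S$ be the local ring of $Y$ at the generic point of $C$. We will show that $\pi$ is smooth at that point.

\medskip
\noindent\textit{Step 1:} We show that $J$ is a unit in $S$.
\medskip

The $z_i$ are algebraically independent on $C$, so $\dim S\leq n$. Fix $D>\alpha$ such that $\mathfrak a=R_DR$ vanishes only at the vertex. By Lemma~\ref{lem:cone}.(1) and the hypothesis, $(Y,\mathfrak a^{(1-\epsilon)\alpha/D})$ is lc. If $\epsilon$ is small in terms of $n$ and $\alpha/D$, the ACC shows that $(Y,\mathfrak a^{\alpha/D})$ is lc at the generic point of $C$. Since $w(\mathfrak a)=D$, we get $\alpha\leq A_Y(w)=\alpha-w(J)$. So $w(J)=0$.

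\medskip
\noindent\textit{Step 2:} We show that the completion of $S$ is graded.
\medskip

By Step 1, and because $\pi$ has no exceptional divisors, $(\pi,z)\colon Y\to W\times\A^d$ is \'etale in codimension one near the generic point of $C$. By normality, every derivation of $R[z]$ extends to $S$. In particular, we obtain commuting derivations $\xi$ and $\partial_i=\partial/\partial z_i$ of $S$, with $\xi z_i=0$.

Let $\frac1k\zz$ be the value group of $w$. Put
\[
B=\gr_wS=\bigoplus_{j\in\frac1k\zz_{\geq0}}B_j,\qquad B_0=\cc(C).
\]
The restriction of $w$ to $R[z]$ is the weight valuation with $\deg z_i=0$. Hence $R[z]\subset B$, and $\Frac B$ is finite over $K(z)$.

The derivation $\xi$ does not decrease the values of $w$ on $K(z)$. The same is true on $\cc(Y)$, since finite extensions of discrete valuation rings of residue characteristic zero are log \'etale. The derivation that $\xi$ induces on $B$ agrees with the Euler derivation of $B$ on $R[z]$, hence everywhere. So $\xi$ acts on $B_j$ as multiplication by $j$. It follows that $\xi$ is diagonalizable on each ring $S/\{w\geq j\}$, with eigenspaces $B_i$ for $i<j$.

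By Izumi's theorem, the ideals $\{w\geq j\}$ define the adic topology of $S$. Passing to the limit gives a ring isomorphism
\[
\hat S\simeq\prod_jB_j
\]
over $R[z]$, under which $B_j$ is the $j$-eigenspace of $\xi$. Finitely many homogeneous elements generate the maximal ideal of $\hat S$, and they generate $B$ as a $B_0$-algebra. Thus $\hat S$ is the completion of $B$ at its irrelevant ideal. We deduce:
\begin{enumerate}
\item[(a)] $B$ is normal, since $\hat S$ is;
\item[(b)] every derivation of $R[z]$ extends to $B$, since the extension to $\hat S$ of a homogeneous derivation sends eigenspaces of $\xi$ to eigenspaces;
\item[(c)] if a proper homogeneous ideal $I\subset R$ has height at least two, then so does $IB$, since $IS$ does.
\end{enumerate}

We spread out $\Spec B$ to a family of cones $N\to C^0$ over a smooth affine open subset $C^0\subset C$, and identify $C^0$ with the vertex section. After shrinking $C^0$, the variety $N$ is normal, the vector fields on $W\times\A^d$ lift to $N$, and the preimage of $W^{\rm reg}$ is big. So $N\to W\times\A^d$ is \'etale in codimension one.

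\medskip
\noindent\textit{Step 3:} We show that $k\leq k_0:=n^n/\hvol(W;0)$.
\medskip

The group $\mu_k$ acts faithfully on $N$ through the grading, fixing $R$ and $C^0$. Hence it acts freely on the \'etale locus of $N\to W\times\A^d$. Let $y\in C^0$ be general, and let $N'$ be the component through $y$ of the fiber of $z\colon N\to\A^d$. Then $N'$ is normal of dimension $n$, and both morphisms
\[
N'\to N''=N'/\mu_k\to W
\]
are \'etale in codimension one. So they preserve log discrepancies, and $N'$ and $N''$ are klt.

Let $u$ be a valuation centered at the image $y''\in N''$ of $y$. Its restriction to $W$ is centered at $0$. The inclusions $\oo_{W,0}/\{u\geq j\}\subset\oo_{N'',y''}/\{u\geq j\}$ give ${\rm vol}(u)\geq{\rm vol}(u|_W)$. Therefore
\[
n^n\geq\hvol(N';y)=k\cdot\hvol(N'';y'')\geq k\cdot\hvol(W;0).
\]
From now on, we also assume that $\epsilon\leq1/(5k_0\alpha)$.

\medskip
\noindent\textit{Step 4:} We show that $K$ is algebraically closed in $\Frac B$.
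\medskip

Let $\cX$ be the pull-back of $X\to W$ along the morphism $W\times\A^1\to W$, $(p,t)\mapsto t^k\cdot p$. It is \'etale over $W\times\A^1$. We write $\rho\colon\cX\to W$ for the projection to the first factor. The open set $\{t\neq0\}$ is $X\times\Gm$, and $\rho$ identifies $\{t=0\}$ with $W$. The form $t^{-k\alpha}\tau\wedge dt$ generates $\omega_\cX$.

Let $\cY$ be the normalization of the spectrum of the subring of $\cc(Y)(t)$ generated by $\oo(Y)$ and $\oo(\cX)$. Over $\{t\neq0\}$ it is $Y\times\Gm$. Put $\tilde\sigma=t^{-k\alpha}\sigma\wedge dt$. We claim that
\begin{equation}\label{eq:45}
A_{\tilde\sigma}(u)\geq\tfrac45A_\cX(u|_\cX)\qquad\text{for every valuation $u$ on $\cY$ with }u(t)>0.
\end{equation}
Indeed, $u|_X$ is centered at $x$. Lemma~\ref{lem:adapted}, applied to a basis adapted to $u|_Y$, and the hypothesis give
\[
A_{\tilde\sigma}(u)-A_\cX(u|_\cX)\geq A_Y(u|_Y)-A_X(u|_X)\geq-\epsilon A_X(u|_X).
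\]
The same lemma and the log canonicity of $(\cX,\{t=0\})$ give
\[
A_X(u|_X)\leq A_{\tau\wedge d\log t}(u|_\cX)=A_\cX(u|_\cX)+(k\alpha-1)u(t)\leq k\alpha A_\cX(u|_\cX).
\]
This proves~\eqref{eq:45}.

Let $\tilde w$ be the Gauss extension of $kw$ with $\tilde w(t)=1$. The rule $f\mapsto t^{-kw(f)}f$ identifies $\Frac B$ with the residue field of $\tilde w$, and $R$ with the residues of $\rho^*R$. Hence $\tilde w|_\cX$ is the order along $\{t=0\}$, and $z$ is adapted to $\tilde w$. So the center of $\tilde w$ on $\cY$ is a prime divisor $F$, and $\cc(F)=\Frac B$. By Step 1 and Lemma~\ref{lem:adapted}, we have $A_{\tilde\sigma}(\tilde w)=1$. That is, $\tilde\sigma$ does not vanish along $F$.

Let $\cY^c\to\cY$ be the canonical modification, which exists by~\cite{BCHM10}; see~\cite[Theorem 1.31]{Kol13}. It is $G$-equivariant and is an isomorphism over $\{t\neq0\}$. On $\cY^c$ the divisor of $\tilde\sigma$ is ample, and it is effective by~\eqref{eq:45}. The complement $\cY'$ of its support is therefore an affine canonical $G$-variety. It contains $Y\times\Gm$ and the generic point of $F$. An invariant function on $\cY'$ lies in $\oo(\cX)[t^{-1}]$ and has no pole along $F$. So $\cY'\git G=\cX$.

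Let $F^\nu$ be the normalization of the closure of $F$ in $\cY'$. The identity component $G^0$ acts on it, and $W'=F^\nu\git G^0$ is finite over $\{t=0\}=W$. Since $G^0$ is connected and $F^\nu$ is normal, $\cc(W')$ is algebraically closed in $\cc(F)$. It suffices to prove that $W'\to W$ is \'etale in codimension one. Then $W'=W$, by purity of the branch locus and because $W^{\rm reg}$ is simply connected.

Let $P'\subset W'$ be a prime divisor lying over $\{p=0\}$, where $p\in R$ is prime. The quotient $F^\nu\to W'$ is surjective, so some prime divisor $Q^\nu\subset F^\nu$ dominates $P'$. Its image $Q\subset\cY'$ has codimension two. Regard $p$ as a function on $\cX$ through $\rho$. By~\eqref{eq:45},
\[
A_{\cY'}(u)\geq\tfrac45\bigl(u(t)+u(p)\bigr)
\]
for every valuation $u$ with center $Q$. At the generic point of $Q$, the variety $\cY'$ is a canonical surface germ. We apply the inequality three times.
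\begin{itemize}
\item There is no crepant divisor with center $Q$, since $1<\frac85$. So the germ is regular.
\item Both $t$ and $p$ have multiplicity one. Otherwise the blow-up of $Q$ would give $2\geq\frac{12}5$.
\item Their zero loci are not tangent. Otherwise a second blow-up would give $3\geq\frac{16}5$.
\end{itemize}
So $t,p$ is a regular system of parameters, and $p$ vanishes to order one along $Q^\nu$. Thus $W'\to W$ is unramified along $P'$.

\medskip
\noindent\textit{Step 5:} We show that $B=R\otimes_\cc B_0$.
\medskip

First, a nonzero homogeneous element $f\in B$ that is algebraic over $K$ belongs to $R$. Indeed, $f\in K$ by Step 4. As $R$ is factorial and $f$ is an eigenvector of $\xi$, we can write $f=p/q$ with $p,q\in R$ homogeneous and coprime. If $q$ is not constant, then $(p,q)$ has height two while $(p,q)B=qB$ has height one. This contradicts (c).

An element of $B_0$ killed by all $\partial_i$ is algebraic over $K$, so it lies in $R_0=\cc$. The field $B_0$ is stable under the $\partial_i$, and these derivations kill $K$. Hence $K$ and $B_0$ are linearly disjoint over $\cc$, as one sees by differentiating a shortest linear relation. So $R\otimes B_0\subset B$. Comparing transcendence degrees gives $\dim C=d$.

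After shrinking $C^0$, the morphism $z\colon C^0\to\A^d$ is \'etale, and the variety $N'$ of Step 3 is the fiber of $N\to C^0$ over $y$. The $\partial_i$ make the graded pieces of $\oo(N)$ into vector bundles with flat connections on $C^0$. The connections respect multiplication, and the elements of $R$ are flat. So $\pi_1(C^0,y)$ acts on $\oo(N')$ by graded $R$-algebra automorphisms. It acts through a finite group $\Gamma$, because $N'\to W$ is generically finite.

A homogeneous element of $\oo(N')^\Gamma$ extends to a flat holomorphic section, which we view as a holomorphic function $f$ on $N$. A polynomial equation over $R$ satisfied on $N'$ is satisfied on all of $N$, by flatness. A holomorphic function on a normal variety that is algebraic over the function field is regular. So $f\in B$, and then $f\in R$ by the first paragraph.

We conclude that $\oo(N')^\Gamma=R$. Thus $N'\to W$ is finite. It is \'etale in codimension one, so it is an isomorphism. Hence $\dim_{B_0}B_j=\dim_\cc R_j$ for all $j$, and $B=R\otimes B_0$.

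\medskip
By Steps 2 and 5, the ring $\hat S$ is the completion of $R\otimes\cc(C)$. So $S$ is flat over $\oo_{X,x}$, and $S/\mathfrak m_xS$ is a field. Therefore $\pi$ is smooth at the generic point of $C$.
\end{proof}

\section{Unavoidable singularities}

In this section, we construct the cones $X$ and prove Theorems~\ref{thm:terminal}--\ref{thm:optimal}.

Let $W=\Spec R$ be an scfc cone of dimension at least two. Fix an integer $e\geq2$, put $D=e\alpha$, and fix $g\in R_D$ such that the scheme $\{g=0\}$ is canonical away from the vertex. By Bertini's theorem, a general $g$ works if $e$ is sufficiently divisible. For $m>1$ with $m\equiv1\pmod D$, we define
\begin{equation}\label{eq:X}
X=\{g+y_1^e+\dots+y_{e-1}^e+s^m=0\}\subset W\times\A^e.
\end{equation}
We give degree $mj$ to $R_j$, degree $m\alpha$ to each $y_i$, and degree $D$ to $s$.

\begin{lemma}\label{lem:X}
The scheme $X$ is a factorial canonical cone. Its weight valuation $v_X$ has log discrepancy $D$.
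\end{lemma}

\begin{proof}
The scheme $X$ is Gorenstein. It is smooth over $W$ where $(y,s)\neq0$. The locus $(y,s)=0$ is cut out by a regular sequence and equals $\{g=0\}$. By~\cite{Elk78}, the scheme $X$ has rational singularities away from the vertex. In particular, it is normal. The generator of $\omega_X$ has degree
\[
m\alpha+(e-1)m\alpha+D-mD=D>0.
\]
So $X$ is canonical.

As $g$ is square-free, $f=g+\sum y_i^e$ is prime in $R[y]$ by Eisenstein's criterion. Hence $s$ is prime in $\oo(X)$. Write $m=qD+1$, and extend the original grading of $R$ to $R[y]$ by $\deg y_i=\alpha$. The substitution $a\mapsto s^{-q\deg a}a$ sends $f$ to $-s$ and gives an isomorphism $R[y][f^{-1}]\simeq\oo(X)[s^{-1}]$. By Nagata's criterion, $\oo(X)$ is factorial.
\end{proof}

For Theorems~\ref{thm:terminal} and~\ref{thm:fano}, we use the threefold
\[
W_3=\{x_1^2+x_2^3+x_3^2x_4=0\},\qquad \deg(x_1,x_2,x_3,x_4)=(3,2,2,2).
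\]

\begin{lemma}\label{lem:W3}
The variety $W_3$ is an scfc cone with a curve of $A_2$-singularities. For $e=2$ and $g=x_2^3+x_3^3+x_4^3$, the construction~\eqref{eq:X} gives the fourfold $X_m$ of Theorem~\ref{thm:terminal}.
\end{lemma}

\begin{proof}
The singular locus is the $x_4$-axis, with transversal type $A_2$ away from the origin. Since $\alpha=3$, the cone is canonical. The element $x_3$ is prime and $\{x_3\neq0\}\simeq\A^2\times\Gm$. So $W_3$ is factorial. Moreover, $\pi_1(W_3^{\rm reg})$ is generated by a small loop around a general point of $\{x_3=0\}$, and this loop bounds a disk.

The plane cubics $g=0$ and $x_2^3+x_3^2x_4=0$ meet in nine distinct points, and the first is smooth. Hence $\{g=0\}\subset W_3$ is smooth away from the vertex.
\end{proof}

The next lemma is needed only to allow finite covers that are not Galois. We write $W^h$ for the Henselization of $W$ at the vertex.

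\begin{lemma}\label{lem:finite}
Let $W'\to W_3^h$ be a finite surjective morphism of degree $\delta$ from a normal local scheme. Let $\Delta$ be the push-forward of its ramification divisor. Suppose that $\ddiv f\geq\ell\Delta$ and $v(f)\leq\ell\delta/100$ for some $\ell>0$ and $0\neq f\in\oo(W_3^h)$. Then $\delta=1$.
\end{lemma}

\begin{proof}
A general surface $\Sigma=\{x_4=ax_2+bx_3\}\subset W_3^h$ is a $D_4$-singularity, and it meets the singular locus of $W_3^h$ only at the vertex. It is the quotient of a smooth germ $\tilde\Sigma$ by a group of order $8$. The pull-back of $f$ to $\tilde\Sigma$ has multiplicity $2v(f)$.

Away from the closed point, the preimage of $\Sigma$ in $W'$ is normal by Bertini's theorem and connected by Grothendieck's connectedness theorem~\cite[XIII.2.1]{SGA2}. So it is irreducible. The normalization of its pull-back to $\tilde\Sigma$ is therefore a flat cover of degree $\delta$ with at most $8$ closed points. Its trace form has rank at most $8$ on the closed fiber. Hence its discriminant, which is the pull-back of $\Delta$, has multiplicity $\nu\geq\delta-8$.

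On the other hand, $\nu\leq2v(f)/\ell\leq\delta/50$. Thus $\delta\leq8$, and then $\nu=0$. So $\Delta$ meets $\Sigma$ at most in the vertex, which forces $\Delta=0$. The regional fundamental group of the vertex is $\pi_1(W_3^{\rm reg})=1$. Hence $\delta=1$.
\end{proof}

\begin{proposition}\label{prop:main}
Let $X$ be as in~\eqref{eq:X}, with $m$ sufficiently large in terms of $W$ and $D$. Let $X'$ be an affine \'etale neighborhood of its vertex, let $X_1\to X'$ be finite and surjective with $X_1$ normal, and let $Y\to X_1$ be a Gorenstein cover. Assume that:
\begin{enumerate}
\item $X_1=X'$ or $W=W_3$, and
\item $Y\to X_1$ has no exceptional divisors or $W$ is terminal.
\end{enumerate}
Then there is a point $\eta\in X_1$ over the vertex of $W$ such that $X_1\to W$ is smooth at $\eta$ and $Y\to X_1$ is smooth at some point over $\eta$.
\end{proposition}

\begin{proof}
Let $\epsilon<\frac12$ be as in Theorem~\ref{thm:gap}, and assume that $m\geq\max\{400D,\,4c_WD/\epsilon\}$.

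Forgetting $y_1$ gives a finite Galois morphism $X\to P=W\times\A^{e-1}$. The vertex is the only point over the origin. This morphism is \'etale over the generic point of $T=\{0\}\times\A^{e-1}$. After an \'etale base change, we may assume that $X_1$ is finite, of some degree $\delta$, over an affine \'etale neighborhood $(P';p)$ of the origin of $P$. Let $T'\subset P'$ be the component through $p$ of the preimage of $T$.

\medskip
\noindent\textit{Step 1:} We use the klt condition over the vertex of $X$.
\medskip

Define the discriminant $\Phi$ of $Y\to X_1$ using the pull-back $\tau$ of a generator of $\omega_X$. Let $v_P$ be the valuation centered at $p$ induced by $v_X|_P$, and let $u_1,\dots,u_l$ be its extensions to $X_1$. As $v_X$ is Galois invariant, each $u_i$ restricts to $v_X$. So $\Phi(u_i)\leq A_\tau(u_i)=D$.

Apply Theorem~\ref{thm:disc} with a sufficiently large $r\geq 2/\epsilon$. We obtain $0\neq h\in\oo(X_1)$ with $u_i(h)\leq2rD$ for all $i$, and
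\begin{equation}\label{eq:h}
u(h)\geq r\Phi(u)-A_\tau(u)\qquad\text{for all }u.
\end{equation}
The norm $\Nm h\in\oo(P')$ then satisfies $v_P(\Nm h)\leq2rD\delta$.

\medskip
\noindent\textit{Step 2:} We pass to a slice transversal to $T'$.
\medskip

Let $\Omega$ be an algebraic closure of $\cc(\A^{e-1})$. We indicate geometric generic fibers over $\A^{e-1}$ by the subscript $\Omega$. A valuation on such a fiber restricts to a valuation on the total space with the same log discrepancy. There is an isomorphism $\Omega\simeq\cc$ fixing a finitely generated field of definition of the cone $W$. It identifies $W_\Omega$ with $W$, so the previous results apply over $\Omega$ with the same constants.

Choose a point $p'\in P'_\Omega$ over the generic point of $T'$. Then $(P'_\Omega;p')$ is an \'etale neighborhood of the vertex of $W_\Omega$. Let $f\in\oo(P')$ satisfy $v(f)\geq j$ at $p'$. Then $f$ lies in the ideal generated by $R_{\geq j}$ at the generic point of $T'$. This ideal has no embedded primes, so the same holds at $p$. Thus $v_P(f)\geq mj$. We conclude that
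\[
v(\Nm h)\leq2rD\delta/m.
\]

Over the Henselization at $p'$, the scheme $X_{1,\Omega}$ splits into local branches. Their degrees $\delta_i$ add up to $\delta$, and $\Nm h$ is the product of the corresponding norms $\Nm_ih$. Hence some branch, with closed point $x_i$, satisfies
\[
v(\Nm_ih)\leq2rD\delta_i/m.
\]

We claim that $\delta_i=1$. This is clear if $X_1=X'$. Suppose that $W=W_3$, and let $Q$ be a prime divisor through $x_i$ with ramification index $b\geq2$. Then $A_\tau(\ord_Q)=b$. Some prime divisor of $Y_\Omega$ dominates $Q$, so $\Phi(\ord_Q)\geq b-1$. By~\eqref{eq:h} and since $r\geq4$,
\[
\ord_Q(h)\geq r(b-1)-b\geq\tfrac r2(b-1).
\]
As $m\geq400D$, Lemma~\ref{lem:finite} applies with $f=\Nm_ih$ and $\ell=r/2$. This proves the claim.

\medskip
\noindent\textit{Step 3:} We apply the gap theorem.
\medskip

After shrinking, $(X_{1,\Omega};x_i)$ is an \'etale neighborhood of the vertex of $W_\Omega$, and $v(h)\leq2rD/m$. Let $w$ be a valuation on $Y_\Omega$, and suppose that the center of its restriction $u$ to $X_{1,\Omega}$ contains $x_i$. By~\eqref{eq:h} and Lemma~\ref{lem:cone}.(2),
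\[
A(u)-A(w)\leq\frac{u(h)+A(u)}r\leq\Bigl(\frac{2c_WD}m+\frac1r\Bigr)A(u)\leq\epsilon A(u).
\]
Suppose that $W$ is terminal and $w$ is the order along an exceptional divisor. Then $A(w)=1$ and $A(u)\geq2$, which contradicts this inequality. So, in both cases of (2), there are no exceptional divisors after shrinking around $x_i$. By Theorem~\ref{thm:gap}, the morphism $Y_\Omega\to X_{1,\Omega}$ is smooth at a point over $x_i$. We take for $\eta$ the image of $x_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\dim W=1$, replace $W=\A^1$ by $\A^2$. Take $X$ as in Proposition~\ref{prop:main}, and let $X'=Y\git G$. Let $E\subset Y$ be the union of the finitely many exceptional divisors. By~\cite[Lemma 2.6]{Zhu24}, the scheme $Y_1=\Spec\oo(Y\setminus E)$ is a variety of klt type containing $Y\setminus E$ as a big open set. Since $X'$ is normal, $Y_1$ is again a reductive cover of $X'$. It has no exceptional divisors, and $Y_1\to Y$ contracts no divisor.

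Apply Proposition~\ref{prop:main} to $\hat Y_1$, and then apply Lemma~\ref{lem:gor}. Restricting the resulting variety $V$ to the preimage of the smooth locus of $X'\to W$ proves (1).

If $Y$ is $\qq$-factorial, then a birational morphism $V\to Y$ that contracts no divisor is an open immersion, by van der Waerden's purity theorem. If $Y$ is klt and $W$ is terminal, we apply Proposition~\ref{prop:main} and Lemma~\ref{lem:gor} directly to $\hat Y$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:terminal}]
The fourfold is factorial and canonical by Lemmas~\ref{lem:X} and~\ref{lem:W3}. Let $Y$ be a klt affine variety such that $X_1=Y\git G$ maps finitely onto an \'etale neighborhood of the origin, which we may take to be affine. Proposition~\ref{prop:main} allows any such $X_1$ when $W=W_3$. So the previous proof gives a birational morphism $V\to Y$ contracting no divisor, such that $V\to W_3$ is smooth and its image contains the vertex.

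The image is open, so it meets the curve of $A_2$-singularities. Hence there is an exceptional divisor $E$ over $V$ with log discrepancy one that maps into this curve. The morphism $V\to Y$ is crepant. Therefore $E$ is exceptional over $Y$ and $A_Y(\ord_E)=1$. So $Y$ is not terminal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fano}]
For (1), suppose that $Z$ is terminal. We may assume that $X'$ is affine and, replacing $Z$ by $Z\times\pp^1$, that $\dim Z>4$. Write $K_Z=\ddiv\theta$ and put
\[
Y=\Spec\bigoplus_{j\geq0}H^0(Z,-jK_Z)\,t^j.
\]
Then $Y\git\Gm$ is the Stein factorization of $Z\to X'$. The $\Gm$-torsor over $Z^{\rm reg}$ is big in $Y$, so $\theta\wedge dt$ generates $\omega_Y$.

A $\Gm$-invariant valuation $w$ on $Y$ is a Gauss extension of a valuation $u$ on $Z$. Since $-K_Z$ is semiample, $b=w(t)+u(K_Z)$ is nonnegative. Moreover,
\[
A_Y(w)=A_\theta(u)+w(t)=A_Z(u)+b.
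\]
Using an equivariant resolution, we see that $Y$ is canonical.

Let $E$ be the crepant exceptional divisor over $Y$ found in the proof of Theorem~\ref{thm:terminal}. There are only finitely many such divisors, so $w=\ord_E$ is invariant. Its restriction $u$ is integer valued and nontrivial, and $A_Z(u)+b=1$. As $Z$ is terminal, $u$ is the order along a prime divisor of $Z$ and $b=0$. Then $E$ is the preimage of this divisor in $Y$, so it is not exceptional. This is a contradiction.

For (2), let $\bar X={\rm Proj}\,\oo(X_m)[x_0]$ with $\deg x_0=1$. It is the quotient of $(X_m\times\A^1)\setminus\{0\}$ by a $\Gm$-action that has finite stabilizers and is free in codimension one. So $\bar X$ is klt. Since $X_m$ is factorial, the class group of $\bar X$ is generated by the ample prime divisor $H=\bar X\setminus X_m$. By Lemma~\ref{lem:X}, we have $-K_{\bar X}\sim7H$. A surjection from a terminal Fano variety onto $\bar X$, restricted over $X_m$, would contradict (1).
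\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lci}]
Let $W=\A^{10}\git{\rm SL}_2$ be the cone over ${\rm Gr}(2,5)$. It is factorial. Its smooth locus is a free ${\rm SL}_2$-quotient of a big open subset of $\A^{10}$, so it is simply connected. Blowing up the vertex resolves $W$, with log discrepancy $5$. So $W$ is a terminal scfc cone. It has codimension three in its Pl\"ucker embedding and its ideal needs five generators. So it is not a complete intersection at the vertex.

A local complete intersection with rational singularities is klt, and being a local complete intersection is smooth-local. We conclude by Theorem~\ref{thm:main}.(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Assume (1) and let $W$ be an scfc cone. Applying (1) to the cone $X$ of Theorem~\ref{thm:main} shows that $\mathcal P$ holds near the vertex of $W$. By the $\Gm$-action, it holds everywhere on $W$.

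For the converse, we need the graded form of~\cite[Theorem 5]{BM21}: every cone $X$ of klt type is a reductive quotient of an scfc cone. We recall the construction. The group $\pi_1(X^{\rm reg})$ is finite~\cite{Bra21}. The corresponding finite cover $X_1$ is a cone of klt type. Its class group is finitely generated~\cite{BM21} and torsion free. The spectrum $W$ of its Cox ring is factorial and of klt type, hence canonical.

Let $\mathbb T$ be the torus with $W\git\mathbb T=X_1$. The units of $\oo(W)$ and its $\mathbb T\times\Gm$-invariants are constant, so $W$ is a cone. The group $\pi_1(W^{\rm reg})$ is finite and is a quotient of $\pi_1(\mathbb T)$. It is trivial, because a factorial cone has no nontrivial cyclic quasi-\'etale cover. Finally, an extension of $\pi_1(X^{\rm reg})$ by $\mathbb T$ acts on $W$ with quotient $X$; see~\cite[Section 4.2]{ADHL15}.
\end{proof}

\section{Examples and Questions}

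In this section, we discuss the hypotheses of our theorems and record what they leave open.

\begin{example}
Neither factoriality nor simple connectedness can be dropped from Theorem~\ref{thm:gap}. The ordinary double point $\A^4\git\Gm$ has simply connected smooth locus but is not factorial. The $E_8$-singularity is factorial and is a finite quasi-\'etale quotient of $\A^2$. Both covers have discriminant zero, by Lemma~\ref{lem:adapted}, and no exceptional divisors. Neither is a smooth morphism at any point over the vertex.
\end{example}

\begin{example}
Give the coordinates of $\A^j$ degree one. Then $W_3\times\A^j$ is an scfc cone for which we may take $e=2$. By Theorem~\ref{thm:main}.(1), there are factorial canonical complete intersections without terminal reductive covers in every dimension at least four.
\end{example}

\begin{question}
Klt surface singularities have smooth finite covers. Does every klt threefold singularity have a terminal reductive cover?
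\end{question}

\begin{question}
The proof of Theorem~\ref{thm:gap} uses the Euler derivation of $W$. Do Theorems~\ref{thm:main} and~\ref{thm:gap} hold for scfc singularities that are not cones?
\end{question}

\begin{question}
Pure subrings of klt rings are of klt type~\cite{Zhu24}. Is the local ring of $X_m$ at the origin a pure subring of the local ring of a terminal singularity?
\end{question}

\begin{thebibliography}{99}

\bibitem{Amb04} F.~Ambro, \emph{Shokurov's boundary property}, J. Differential Geom. 67 (2004).

\bibitem{ABHW18} I.~Arzhantsev, L.~Braun, J.~Hausen, and M.~Wrobel, \emph{Log terminal singularities, platonic tuples and iteration of Cox rings}, Eur. J. Math. 4 (2018).

\bibitem{ADHL15} I.~Arzhantsev, U.~Derenthal, J.~Hausen, and A.~Laface, \emph{Cox rings}, Cambridge Univ. Press, 2015.

\bibitem{Ber98} B.~Berndtsson, \emph{Pr\'ekopa's theorem and Kiselman's minimum principle for plurisubharmonic functions}, Math. Ann. 312 (1998).

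\bibitem{Bir23} C.~Birkar, \emph{Singularities on Fano fibrations and beyond}, arXiv:2305.18770.

\bibitem{BCHM10} C.~Birkar, P.~Cascini, C.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem{BGK05} C.~Boyer, K.~Galicki, and J.~Koll\'ar, \emph{Einstein metrics on spheres}, Ann. of Math. 162 (2005).

\bibitem{Bra21} L.~Braun, \emph{The local fundamental group of a Kawamata log terminal singularity is finite}, Invent. Math. 226 (2021).

\bibitem{BGLM24} L.~Braun, D.~Greb, K.~Langlois, and J.~Moraga, \emph{Reductive quotients of klt singularities}, Invent. Math. 237 (2024).

\bibitem{BM21} L.~Braun and J.~Moraga, \emph{Iteration of Cox rings of klt singularities}, arXiv:2103.13524.

\bibitem{BM22} L.~Braun and J.~Moraga, \emph{Reductive covers of klt varieties}, arXiv:2210.10095.

\bibitem{DWZZ18} F.~Deng, Z.~Wang, L.~Zhang, and X.~Zhou, \emph{New characterizations of plurisubharmonic functions and positivity of direct image sheaves}, arXiv:1809.10371.

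\bibitem{Elk78} R.~Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. 47 (1978).

\bibitem{Fle81} H.~Flenner, \emph{Rationale quasihomogene Singularit\"aten}, Arch. Math. 36 (1981).

\bibitem{Fuj99} O.~Fujino, \emph{Applications of Kawamata's positivity theorem}, Proc. Japan Acad. Ser. A 75 (1999).

\bibitem{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{HMX14} C.~Hacon, J.~McKernan, and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. 180 (2014).

\bibitem{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem{Li18} C.~Li, \emph{Minimizing normalized volumes of valuations}, Math. Z. 289 (2018).

\bibitem{LLX20} C.~Li, Y.~Liu, and C.~Xu, \emph{A guided tour to normalized volume}, in Geometric analysis, Progr. Math. 333, 2020.

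\bibitem{LX19} Y.~Liu and C.~Xu, \emph{K-stability of cubic threefolds}, Duke Math. J. 168 (2019).

\bibitem{MP08} S.~Mori and Y.~Prokhorov, \emph{On $\qq$-conic bundles}, Publ. Res. Inst. Math. Sci. 44 (2008).

\bibitem{Rei87} M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46, 1987.

\bibitem{Vie83} E.~Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. 1, 1983.

\bibitem{XZ21} C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. 9 (2021).

\bibitem{Zhu24} Z.~Zhuang, \emph{Direct summands of klt singularities}, Invent. Math. 237 (2024).

\end{thebibliography}

\end{document}
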